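\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\X}{\operatorname{\mathbf{X}}}
\newcommand{\U}{\operatorname{\mathbf{U}}}
\newcommand{\F}{\operatorname{\mathbf{F}}}
\newcommand{\G}{\operatorname{\mathbf{G}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ctl}{\mathit{Ctl}}
\newcommand{\Exit}{\mathit{Exit}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Lo}{\mathit{Lo}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Neg}{\mathit{Neg}}
\newcommand{\Stop}{\mathit{Stop}}
\newcommand{\Rules}{\mathit{Rules}}
\newcommand{\Flag}{\mathit{Flag}}
\newcommand{\Near}{\mathit{Near}}
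\newcommand{\Sync}{\mathit{Sync}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\Start}{\mathit{Start}}
\newcommand{\At}{\mathit{At}}

\title{A Decidability Dichotomy for PCTL Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every set of PCTL operators, whether the fragment it generates has a decidable satisfiability problem. The answer is the same for general and for finite models. The problem is decidable exactly when all operators are step-bounded, or all quantitative operators look at most one step ahead. In particular, any single quantitative ``eventually'' operator gives an undecidable logic. We also prove that the negation-free fragment left open by K\v{r}et\'insk\'y and Rotar is highly undecidable.
\end{abstract}

\section{Introduction}

The logic PCTL \cite{HJ} describes Markov chains by comparing the probabilities of temporal events with rational constants. Its \emph{general} satisfiability problem concerns countable models, and its \emph{finite} satisfiability problem concerns finite ones. Chodil and Ku\v{c}era proved that these problems are $\Sigma^1_1$-hard and $\Sigma^0_1$-hard, respectively \cite{CK24,CKfin}. They later obtained the same bounds for the fragment with the connectives $\F$ and $\G$ and arbitrary probability constraints \cite{CK25}. On the other hand, both problems are decidable if the only constants are $0$ and $1$ \cite{BFKK}, or if all connectives are step-bounded \cite{ChKa}. This leaves the question of exactly which operators cause undecidability.

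\medskip\noindent\textbf{Our Contribution.}
An \emph{operator} is a path connective together with one probability constraint, such as $\X_{>1/3}$, $\F^2_{=1/2}$, or $\U_{>0}$. It is \emph{quantitative} if its constant lies in $(0,1)$, and \emph{qualitative} otherwise. Its \emph{horizon} is $1$ for $\X$, $k$ for $\U^k$ and $\F^k$, and $\infty$ for $\U$ and $\F$. For a set $\Op$ of operators, PCTL$(\Op)$ consists of the formulae built from atomic propositions using Boolean connectives and the operators of $\Op$. We call $\Op$ \emph{bounded} if all its operators have finite horizon, and \emph{local} if all its quantitative operators have horizon at most $1$.

\begin{theorem}\label{thm-main}
Let $\Op$ be a recursive set of operators. If $\Op$ is bounded or local, then general and finite satisfiability for PCTL$(\Op)$ are decidable. Otherwise, finite satisfiability is $\Sigma^0_1$-complete, and general satisfiability is $\Sigma^0_1$-hard and belongs to $\Sigma^1_1$.
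\end{theorem}

Both bounds for general satisfiability are attained, so neither can be improved for all $\Op$.

\begin{theorem}\label{thm-degrees}
\textup{(a)} If a recursive set $\Op$ contains $\X_{=1},\F_{>0},\F_{=1}$ and is not local, then general satisfiability for PCTL$(\Op)$ is $\Sigma^1_1$-complete.

\textup{(b)} For every rational $r\in(0,1)$, each satisfiable formula of PCTL$(\{\F_{\geq r}\})$ has a finite model. General satisfiability for this fragment is therefore $\Sigma^0_1$-complete.
\end{theorem}

Our method also applies without negation. K\v{r}et\'insk\'y and Rotar \cite{KR} left open the fragment built from literals, $\wedge$, $\vee$, $\G_{=1}$, and $\F$ with \emph{lower} probability bounds. We settle this case using a single constant.

\begin{theorem}\label{thm-positive}
Fix a rational $r\in(0,1)$. For formulae built from literals using $\wedge$, $\vee$, $\F_{\geq r}$, $\F_{>r}$, and $\G_{=1}$, general satisfiability is $\Sigma^1_1$-complete and finite satisfiability is $\Sigma^0_1$-complete.
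\end{theorem}

The reductions of \cite{CK24,CK25} encode a counter value exactly, as a vertex of a convex set, so that averaging over successors cannot corrupt it. We allow averaging instead. A model generates a random word, and the formula bounds the expected value of this word. This requires only one-sided inequalities. Moreover, states that violate the intended structure can be charged a penalty rather than forbidden, which is what makes very weak fragments accessible.

\medskip\noindent\textbf{Paper Organization.}
Section~\ref{sec-systems} represents computations by affine recurrences. Section~\ref{sec-unbounded} simulates these recurrences with unbounded operators and proves Theorem~\ref{thm-positive}. Section~\ref{sec-bounded} treats quantitative operators of finite horizon and proves Theorem~\ref{thm-degrees}(a). Section~\ref{sec-local} decides the local fragments and completes Theorem~\ref{thm-main}. Section~\ref{sec-fmp} proves Theorem~\ref{thm-degrees}(b). Two routine proofs are given in the Appendix.

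\medskip\noindent\textbf{Related Work.}
The closest results are those of \cite{CK24,CKfin,CK25}. From these works we take the ideas of storing data in probabilities, telling consecutive steps apart by cyclically changing propositions, and using absorbing auxiliary states. Our reductions start from the Condon--Lipton theorem on probabilistic automata \cite{CL} and from Harel's recurrence problem \cite{Harel}. Expressing an equality by a square is a classical device for probabilistic automata; see \cite{Rote}.

Decidable negation-free fragments appear in \cite{KR,CK21}. Our formulae for finite satisfiability in Theorem~\ref{thm-positive} are conjunctions of one formula from each of the fragments $\mathcal L_2$ and $\mathcal L_4$ of \cite{CK21}, both of which have a decidable finite satisfiability problem. Quantitative next operators are also known to be decidable in combination with fixed points \cite{ChKa}, but that logic does not subsume qualitative PCTL. Our procedure for local fragments extends the qualitative result of \cite{BFKK}. It uses the summable escape probabilities of that paper and the end components of \cite{dA}.

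\section{Preliminaries}

Vectors are compared componentwise, $\|\cdot\|$ is the maximum norm, and $\one$ is the all-ones vector. We write $[E]$ for the indicator of $E$, and identify $\Z_H$ with $\{0,\ldots,H-1\}$.

\subsection{The Logic PCTL}

A \emph{Markov chain} consists of a countable set of states, a stochastic matrix $P$, and a set of atomic propositions for each state. We write $\PP_s$ and $\EE_s$ for probability and expectation over the runs $\pi_0\pi_1\cdots$ with $\pi_0=s$.

A run satisfies $\X\vp$ if $\pi_1\models\vp$. For $k\in\mathbb N\cup\{\infty\}$, it satisfies $\vp\U^k\psi$ if there is a finite $j\leq k$ with $\pi_j\models\psi$ and $\pi_i\models\vp$ for all $i<j$. We put $\F^k\psi\equiv\mathit{true}\U^k\psi$ and omit the superscript $\infty$. Attaching a subscript ${\bowtie}\,r$, with $r\in[0,1]$ rational, gives the state formula asserting that the probability of these runs is ${\bowtie}\,r$. We use the abbreviations $\G_{=1}\vp\equiv\neg\F_{>0}\neg\vp$ and $\G_{>0}\vp\equiv\neg\F_{=1}\neg\vp$. A chain is a \emph{model} of a formula if one of its states satisfies it.

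Up to negation, every non-trivial constraint is ${>}0$, ${=}1$, or one of ${\geq}r$, ${>}r$, ${=}r$ with $0<r<1$. We consider only these. An operator based on $\G$ is identified with its dual based on $\F$.

\begin{lemma}\label{lem-upper}
For full PCTL, finite satisfiability is in $\Sigma^0_1$ and general satisfiability is in $\Sigma^1_1$.
\end{lemma}

Each reduction uses a finite set of \emph{labels}, coded by propositional formulae that partition the valuations. Thus every state has exactly one label, and every set of labels is a propositional formula.

We often use the following form of L\'evy's zero-one law. For every set $B$ of states, almost surely
\begin{equation}\label{eq-levy}
\lim_{n\to\infty}\PP_{\pi_n}(\F B)=[\pi\text{ visits $B$ infinitely often}].
\end{equation}
Indeed, for $m\leq n$, the value $\PP_{\pi_n}(\F B)$ lies between the conditional probabilities, given $\pi_0,\ldots,\pi_n$, of visiting $B$ infinitely often and of visiting $B$ at some time $\geq m$. Let $n\to\infty$ and then $m\to\infty$.

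\subsection{Probabilistic Automata and Minsky Machines}

A \emph{gap automaton} consists of rational stochastic $d\times d$ matrices $B_\sigma$, indexed by a finite alphabet $\Sigma$, and a vector $f\in\{-\frac14,\frac14\}^d$. For a finite word $v$, let $B_v$ be the corresponding matrix product. The automaton is promised to be either
\begin{itemize}
\item \emph{accepting}: $(B_vf)_1<-\frac18$ for some $v$; or
\item \emph{rejecting}: $(B_vf)_1>\frac18$ for all $v$.
\end{itemize}
We rely on two known results.

(1) Distinguishing accepting from rejecting gap automata is $\Sigma^0_1$-hard. By Condon and Lipton \cite{CL} (see \cite{Rote} for a complete proof), a two-counter machine can be effectively turned into a probabilistic automaton with the following property. If the machine halts, some word is accepted with probability above $\frac34$. Otherwise, every word is accepted with probability below $\frac14$. Number the initial state by $1$, and let $f$ be $-\frac14$ exactly on the accepting states.

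(2) It is $\Sigma^1_1$-hard to decide whether a non-deterministic two-counter Minsky machine has a \emph{recurrent} computation, that is, one which starts with zero counters at the first instruction and executes that instruction infinitely often \cite{Harel}. Such a machine has increment instructions and instructions that test a counter for zero and decrement it if it is positive.

\section{Representing Computations by Affine Systems}\label{sec-systems}

In Sections~\ref{sec-systems}--\ref{sec-bounded}, we fix a rational $r\in(0,1)$ and put
\[
\eta=(1-r)/16,\qquad \eps=\min\{r,1-r\}/4.
\]
A \emph{system} assigns to each letter $\sigma$ of a finite alphabet a non-negative rational $d\times d$ matrix $A_\sigma$ with row sums at most $r/2$, and a rational vector $a_\sigma$ with $\|a_\sigma\|\leq\eta/4$. The \emph{value} of an infinite word $w=\sigma_0\sigma_1\cdots$ is
\[
x(w)=\sum_{t\geq0}A_{\sigma_0}\cdots A_{\sigma_{t-1}}a_{\sigma_t}.
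\]
The function $x$ is continuous in the product topology, $\|x(w)\|\leq\eta/2$, and $x(\sigma w)=a_\sigma+A_\sigma x(w)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-systems}
\textup{(a)} From a gap automaton one can compute a system whose matrices have no zero rows, with the following properties. If the automaton is rejecting, then $x(w)_1\geq0$ for all $w$. If it is accepting, then $x(w)_1<0$ for some eventually constant $w$.

\textup{(b)} From a non-deterministic two-counter Minsky machine one can compute a system and a set $R$ of letters with the following properties. For all $w$, we have $x(w)_1\geq0\geq x(w)_2$, and $x(w)_2<0$ iff $w$ contains a letter of $R$. The machine has a recurrent computation iff there is a \emph{witness}: a word $w$ with $x(w)_1=0$ and infinitely many letters of $R$.
\end{lemma}

\begin{lemma}\label{lem-average}
Let $Q$ be a stochastic matrix on a countable set of states. Assign to each state $s$ a letter $\sigma(s)$ and a vector $z(s)$, where $z$ is bounded and
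\begin{equation}\label{eq-super}
z(s)\geq a_{\sigma(s)}+A_{\sigma(s)}\sum_tQ(s,t)z(t)\qquad\text{for all }s.
\end{equation}
Let $w_s$ be the random word read along a $Q$-run from $s$.

\textup{(a)} We have $z(s)\geq\EE\,x(w_s)$. The inequality is strict in every component in which \eqref{eq-super} is strict at $s$.

\textup{(b)} For the system of Lemma~\ref{lem-systems}(b), suppose that $z(s)_1\leq0$ for some $s$, and that every state can reach, under $Q$, a state with a letter of $R$. Then a witness exists.
\end{lemma}

\begin{proof}
(a) Since the matrices are non-negative, \eqref{eq-super} can be iterated. After $n$ steps the remainder has norm at most $2^{-n}\sup_t\|z(t)\|$.

(b) By (a), $x(w_s)_1=0$ almost surely. Every finite $Q$-path from $s$ has positive probability, so its word has an extension $w$ with $x(w)_1=0$. By continuity, the word of \emph{every} infinite $Q$-path from $s$ has this property. One such path reads infinitely many letters of $R$.
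\end{proof}

\section{Simulating Systems with Unbounded Operators}\label{sec-unbounded}

This section proves Theorem~\ref{thm-positive} and the following result.

\begin{theorem}\label{thm-unbounded}
Let ${\bowtie}\in\{\geq,>,=\}$. From a gap automaton one can compute a formula $\Phi$ of PCTL$(\{\F_{\bowtie r}\})$ such that
\begin{itemize}
\item[(A)] if $\Phi$ is satisfiable, then the automaton is accepting;
\item[(B)] if the automaton is accepting, then $\Phi$ has a finite model.
\end{itemize}
\end{theorem}

\subsection{Constructing the Tests}\label{sec-tests}

Fix a system. We use \emph{control labels} $(p,\sigma)$ and \emph{exit labels} $(p,u,c)$, where $p\in\{0,1\}$ is a \emph{phase}, $\sigma$ is a letter, $u\in\{0,1\}^d$, and $c\in\Z_H$ is a \emph{coin}. Let $\Ctl_p$ be the set of control labels of phase $p$, and let $\Exit$ be the set of all exit labels.

For a rational-valued function $g(p,u)$ with $|g|\leq\eps$ and for $i\in\Z_H$, define the \emph{test}
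\[
T(g,i)=\{(p,u,c) : (c+i)\bmod H<H\,(r+g(p,u))\}.
\]
We shall use finitely many functions $g$, none depending on $H$. Let $H$ be a common denominator of $r$ and all their values. Then:
\begin{itemize}
\item[(T1)] The label $(p,u,c)$ belongs to $T(g,i)$ for exactly the fraction $r+g(p,u)$ of all $i$.
\item[(T2)] If $c$ is uniform and independent of $(p,u)$, each $T(g,i)$ has probability $r+\EE g$.
\end{itemize}
In this way, comparisons with the single constant $r$ control the sign of an expectation.

Order the exit labels arbitrarily. The \emph{outcome} of a run is the least exit label that it visits infinitely often, if there is one. The outcome is unaffected by deleting a finite prefix. We write $\EE_sg$ for the expectation of $g$ at the outcome, where runs without an outcome contribute $0$. Let $y^p(s)_j$ be the probability, from $s$, that the outcome has phase $p$ and $u_j=1$.

Put $b_\sigma=a_\sigma+\frac14(\one-A_\sigma\one)$. All entries of $b_\sigma$ lie in $(0,\frac12)$. We need the functions
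\begin{align*}
g_{p,\sigma,j}(p',u)&=(b_\sigma)_j+[p'\neq p]\,(A_\sigma u)_j/r-[p'=p]\,u_j,\\
h_{p,j}(p',u)&=[p'=p]\,u_j-\tfrac14,
\end{align*}
whose values lie in $[-1,1]$. Finally, let $K=2+2/\eps$.

\begin{lemma}\label{lem-sound}
Let $\Bad$ be a set of states and $\beta(s)=\PP_s(\F\Bad)$. Suppose that every state $s\notin\Bad$ with a control label $(p,\sigma)$ satisfies
\[
\text{(i) }\PP_s(\text{no outcome})\leq\beta(s),\quad
\text{(ii) }\PP_s(\F\Ctl_{1-p})\geq r,\quad
\text{(iii) }\EE_sg_{p,\sigma,j}\leq\beta(s)/\eps\text{ for all }j.
\]
For each control state $s$ of phase $p$, put $z(s)=y^p(s)+(K\beta(s)-\frac14)\one$. Then \eqref{eq-super} holds for a stochastic matrix $Q$ on the control states. If $s\notin\Bad$, (ii) is strict at $s$, and $A_\sigma$ has no zero rows, then \eqref{eq-super} is strict at $s$ in all components.
\end{lemma}

\begin{proof}
Put $Y=z+\frac14\one\geq0$. Then \eqref{eq-super} reads $Y(s)\geq b_\sigma+A_\sigma\sum_tQ(s,t)Y(t)$.

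For $s\in\Bad$, let $Q(s,s)=1$. The entries of $Y(s)$ lie in $[K,K+1]$, and $\frac12+\frac12(K+1)\leq K$, so the inequality holds.

Let $s\notin\Bad$ have label $(p,\sigma)$. Let $\rho(t)$ be the probability that $t$ is the first $\Ctl_{1-p}$-state visited from $s$. Put $m=\sum_t\rho(t)\geq r$ and $Q(s,t)=\rho(t)/m$. By the strong Markov property,
\[
y^{1-p}(s)+K\beta(s)\one\geq\sum_t\rho(t)Y(t).
\]
Conditions (i) and (iii) give $y^p(s)\geq b_\sigma+\frac1rA_\sigma y^{1-p}(s)-\frac K2\beta(s)\one$. The row sums of $\frac1rA_\sigma$ are at most $\frac12$, so
\[
Y(s)\ \geq\ b_\sigma+\frac1rA_\sigma\big(y^{1-p}(s)+K\beta(s)\one\big)\ \geq\ b_\sigma+\frac mrA_\sigma\sum_tQ(s,t)Y(t).
\]
This proves \eqref{eq-super}. It also shows that all entries of $Y$ are positive, which gives the claim about strictness when $m>r$.
\end{proof}

\subsection{Constructing the Models}

Let $w=\sigma_0\sigma_1\cdots$, let $w^t=\sigma_t\sigma_{t+1}\cdots$, and let $0\leq\delta\leq\eta/2$. Put
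\[
\lambda=r+\delta/2,\qquad y_t=x(w^t)+(\tfrac14+\delta)\one,\qquad v_t=\frac{y_t-\lambda^2y_{t+2}}{1-\lambda}.
\]
We have $\|y_t-\frac14\one\|\leq\eta$ and $1-\lambda\geq8\eta$. Hence each entry of $v_t$ is within $\frac14$ of $(1+\lambda)/4$, and $v_t\in[0,1]^d$.

The chain $M(w,\delta)$ has one absorbing state for each exit label, and control states $s_0,s_1,\ldots$. The state $s_t$ has label $(p,\sigma_t)$, where $p=t\bmod2$. It moves to $s_{t+1}$ with probability $\lambda$. Otherwise, it moves to a random exit $(p,u,c)$, where $u$ has mean $v_t$ and $c$ is uniform and independent of $u$. Thus (T2) applies to the outcome from every $s_t$.

A telescoping sum gives $y^p(s_t)=y_t$ and $y^{1-p}(s_t)=\lambda y_{t+1}$. Consequently,
\begin{equation}\label{eq-model}
\EE_{s_t}h_{p,j}=x(w^t)_j+\delta,\qquad
\EE_{s_t}g_{p,\sigma_t,j}=\delta\Big(A_{\sigma_t}\one-\one+\frac{1}{2r}A_{\sigma_t}y_{t+1}\Big)_j\leq-\frac\delta4.
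\end{equation}
The second expectation is $0$ when $\delta=0$. If $w$ is eventually constant, we identify $s_t$ with $s_{t+2}$ for all sufficiently large $t\geq1$, and the chain becomes finite.

\subsection{A Proof of Theorem~\ref{thm-positive}}\label{sec-positive}

For ${\rhd}\in\{\geq,>\}$, put $\Neg_\rhd(g)\equiv\bigwedge_i\F_{\rhd r}T(-\eps g,i)$. Define
\begin{align*}
\Stop&\equiv\bigwedge_{e\in\Exit}(e\Rightarrow\G_{=1}e),\\
\Rules&\equiv\bigwedge_{p,\sigma}\Big((p,\sigma)\Rightarrow\F_{\geq r}\Ctl_{1-p}\wedge\bigwedge_j\Neg_\geq(g_{p,\sigma,j})\Big),\\
\Phi_{\mathrm{fin}}&\equiv\Ctl_0\wedge\Neg_>(h_{0,1})\wedge\G_{=1}\Rules\wedge\G_{=1}\Stop,\\
\Phi_{\mathrm{rec}}&\equiv\Ctl_0\wedge\Neg_\geq(h_{0,1})\wedge\G_{=1}\Rules\wedge\G_{=1}\Stop\wedge\G_{=1}\bigwedge_p\big(\Ctl_p\Rightarrow\Neg_>(h_{p,2})\big).
\end{align*}
All antecedents are propositional, so both formulae can be written in the required fragment.

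Let $s$ satisfy either formula, and discard the states not reachable from $s$. Every state reaches $\Exit$ with probability at least $r$. By \eqref{eq-levy} and $\Stop$, almost every run has an outcome and visits no other exit label. Averaging over $i$ with (T1), we see that $\Neg_\geq(g)$ implies $\EE g\leq0$, and $\Neg_>(g)$ implies $\EE g<0$. Thus Lemma~\ref{lem-sound} applies with $\Bad=\emptyset$, and $z(t)_j=\EE_th_{p,j}$ at every control state $t$ of phase $p$.

Use $\Phi_{\mathrm{fin}}$ with the system of Lemma~\ref{lem-systems}(a). In a model we have $z(s)_1<0$, so the automaton is accepting by Lemma~\ref{lem-average}(a). Conversely, if $w$ is eventually constant and $x(w)_1<0$, then $M(w,0)$ is a finite model by (T2) and \eqref{eq-model}.

Use $\Phi_{\mathrm{rec}}$ with the system of Lemma~\ref{lem-systems}(b). In a model we have $z(s)_1\leq0$, and $z(t)_2<0$ for all control states $t$. By Lemma~\ref{lem-average}(a), each $t$ can reach a letter of $R$ under $Q$. Lemma~\ref{lem-average}(b) gives a witness. Conversely, if $w$ is a witness, then $M(w,0)$ is a model by (T2) and \eqref{eq-model}.

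Lemma~\ref{lem-upper} supplies the upper bounds. \qed

\subsection{A Proof of Theorem~\ref{thm-unbounded}}\label{sec-single}

We no longer have $\G_{=1}$ to impose an invariant, so the initial state will pay for its violations. Define
\[
\Lo(\vp)\equiv\F_{\bowtie r}\vp,\qquad
\Up(\vp)\equiv\begin{cases}\neg\F_{\bowtie r}\vp&\text{if ${\bowtie}$ is $\geq$ or $>$,}\\ \F_{=r}\vp&\text{if ${\bowtie}$ is $=$.}\end{cases}
\]
These formulae imply that $\F\vp$ has probability at least $r$ and at most $r$, respectively.

Take the system of Lemma~\ref{lem-systems}(a) and a fresh proposition $\mathit{mark}$. Let $E$ be $T(0,0)$ if ${\bowtie}$ is $=$, and $\Exit$ otherwise. Put $\eps'=(1-r)/(K+2)$, so that $\eps'<(1-r)\eps$. Define
\begin{align*}
\Inv&\equiv\bigwedge_{p,\sigma}\Big((p,\sigma)\Rightarrow\Lo(E)\wedge\Lo(\Ctl_{1-p})\wedge\bigwedge_{i,j}\Up\big(T(\eps g_{p,\sigma,j},i)\big)\Big),\\
\Bad&\equiv\neg\Inv\vee\mathit{mark},\\
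\Phi&\equiv\Ctl_0\wedge\bigwedge_i\Up\big(T(\eps'h_{0,1},i)\vee\Bad\big).
\end{align*}
If ${\bowtie}$ is $=$, we add the conjunct $\F_{=r}E\wedge\neg\F_{=r}(E\vee\mathit{mark})$ to $\Phi$.

\medskip\noindent\emph{Proof of (A).}
We check the hypotheses of Lemma~\ref{lem-sound}. Every state outside $\Bad$ reaches $\Exit$ with probability at least $r$. By \eqref{eq-levy}, almost every run avoiding $\Bad$ has an outcome, which gives (i). Condition (ii) is part of $\Inv$. A run visits its outcome, so averaging the tests for $g=g_{p,\sigma,j}$ at a control state $t\notin\Bad$ gives
\[
r\geq r\,\PP_t(\text{an outcome exists})+\eps\,\EE_tg.
\]
Together with (i), this gives (iii).

Now let $s\models\Phi$. Then $s\notin\Bad$, because $r<1$. For almost every run from $s$, the fraction of $i$ for which the run visits $T(\eps'h_{0,1},i)\vee\Bad$ is at least
\[
r+\eps'h_{0,1}(\text{outcome})+(1-r-\eps')\,[\F\Bad].
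\]
We have $1-r-\eps'=(K+1)\eps'$ and $\EE_sh_{0,1}\geq y^0(s)_1-\frac14$. Taking expectations therefore yields
\[
z(s)_1+\beta(s)\leq0.
\]
If ${\bowtie}$ is $\geq$, this inequality is strict, because $\Up$ is strict. If ${\bowtie}$ is $=$, the extra conjunct gives $\beta(s)>0$. If ${\bowtie}$ is $>$, then (ii), and hence \eqref{eq-super}, is strict at $s$. In each case, Lemma~\ref{lem-average}(a) gives $\EE\,x(w_s)_1<0$. So the automaton is accepting.

\medskip\noindent\emph{Proof of (B).}
Let $w$ be eventually constant with $x(w)_1<0$. If ${\bowtie}$ is an inequality, take $M(w,\delta)$ with $0<\delta<-x(w)_1$ and with $\mathit{mark}$ false everywhere. By (T2) and \eqref{eq-model}, all required comparisons in $\Inv$ hold strictly. Hence $\Bad$ is empty, and the comparisons in $\Phi$ hold strictly at $s_0$ as well.

If ${\bowtie}$ is $=$, take $M(w,0)$. Redirect a fraction $\mu$ of each transition from $s_0$ to an exit into an absorbing copy of that exit satisfying $\mathit{mark}$. Then $\Inv$ holds everywhere. The probability of visiting $T(\eps'h_{0,1},i)\vee\Bad$ from $s_0$ is independent of $i$ and affine in $\mu$. For $\mu=0$ it is $r+\eps'x(w)_1<r$. For $\mu=1$ it is at least
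\[
1-r+r(r-\eps')=r+(1-r)^2-r\eps'>r.
\]
Some $\mu\in(0,1)$ thus makes it equal to $r$. The extra conjunct holds because $\mu>0$. \qed

\section{Simulating Automata with Bounded Operators}\label{sec-bounded}

\begin{theorem}\label{thm-bounded}
Let $2\leq k<\infty$ and ${\bowtie}\in\{\geq,>,=\}$. Let $\Op$ consist of $\F^k_{\bowtie r}$ and one of $\F_{>0}$, $\F_{=1}$. From a gap automaton one can compute a formula $\Psi$ of PCTL$(\Op)$ such that
\begin{itemize}
\item[(A)] if $\Psi$ is satisfiable, then the automaton is accepting;
\item[(B)] if the automaton is accepting, then $\Psi$ has a finite model.
\end{itemize}
\end{theorem}

We want to compare data seen after one step with data seen after two steps. Without $\X$, we synchronize the steps only approximately. The error is bounded by a small multiple of the probability of seeing a \emph{flag}, and each comparison pays a larger multiple of that probability.

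\subsection{Constructing $\Psi$}\label{sec-psi}

Define $\Lo$ and $\Up$ as in Section~\ref{sec-single}, with $\F^k$ in place of $\F$. Put $\theta=\frac12$ if $\Op$ contains $\F_{>0}$, and $\theta=1$ otherwise.

A label consists of a letter of $\Sigma\cup\{\#\}$, a bit $\Start$, a \emph{clock} in $\Z_{2k+1}$, a vector $u\in\{0,1\}^d$, two coins $c,c'\in\Z_H$, and a flag $e\in\{0,\ldots,N\}$. The constants $H$ and $N$ are fixed below.

The following formulae are defined separately for each clock value $\tau$, and are required only at states with clock $\tau$. Let $\At_j$ say that the clock is $\tau+j$. For $1\leq n\leq N$, let $\Flag_n\equiv(e=n)\wedge\neg\At_0$, and let $\Flag\equiv\bigvee_{n=1}^N\Flag_n$. Put
\[
\Near(\vp)\equiv\begin{cases}
\bigwedge_{n=1}^N\big(\Lo(\vp\vee\Flag_n)\wedge\Up(\vp\wedge\neg\Flag_n)\big)&\text{if ${\bowtie}$ is $\geq$ or $>$,}\\
\F^k_{=r}\vp\wedge\neg\F^k_{=r}(\vp\vee\Flag)&\text{if ${\bowtie}$ is $=$.}
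\end{cases}
\]
With $I$ ranging over the subsets of $\Z_H$ of size $rH$, let
\[
\Sync\equiv\bigwedge_I\Big(\bigwedge_{j=1}^k\Near(\At_j\wedge c\in I)\ \wedge\ \Near\big((\At_1\wedge c\in I)\vee(\At_2\wedge c'\in I)\big)\Big).
\]
For a pair $g=(g_1,g_2)$ of functions $\{0,1\}^d\to[-1,1]\cap\mathbb Q$ and for $i\in\Z_H$, let
\begin{align*}
S(g,i)\equiv{}&\big(\At_1\wedge(c+i)\bmod H<H(\tfrac r2+\eps g_1(u))\big)\\
&\vee\big(\At_2\wedge(c'+i)\bmod H\geq H(1-\tfrac r2-\eps g_2(u))\big),\\
\Test(g)\equiv{}&\bigwedge_i\Up\big(S(g,i)\vee\Flag\big).
\end{align*}
The formula $\Inv$ requires $\Sync$, and it requires $\Test(g)$ for the following pairs, where $1\leq j\leq d$:
\[
\begin{array}{l|l|l}
\text{if the state has}&g_1(u)&g_2(u)\\ \hline
\text{letter }\sigma\in\Sigma&\frac12-u_j&\theta\,(B_\sigma(u-\frac12\one))_j\\[2pt]
\text{letter }\#&f_j+\frac12-u_j&0\\[2pt]
\Start&u_1-\frac12&0
\end{array}
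\]
Choose $H$ so that $Hr/2$ and all values $H\eps g_1(u)$, $H\eps g_2(u)$ are integers. In particular, $rH\geq2$. Then choose $N\geq6k^2H^4/\eps$. Finally, put
\[
\Psi\equiv\begin{cases}\Start\wedge\G_{=1}\Inv&\text{if }\theta=\frac12,\\
\G_{>0}(\Inv\wedge\F_{=1}\Start\wedge\F_{=1}\#)&\text{if }\theta=1.\end{cases}
\]

\subsection{A Proof of Theorem~\ref{thm-bounded}(A)}

Fix a model of $\Psi$. Let $\Bad$ be the set of states violating the argument of $\G$ in $\Psi$. For a state $s$, put
\begin{align*}
\beta(s)&=\PP_s(\F\Bad),&\beta_2(s)&=\PP_s(\pi_1\in\Bad\text{ or }\pi_2\in\Bad),\\
D(s)&=\PP_s(\F^k\Flag),&\bar g(s)&=\EE_s\big(g_1(u(\pi_1))+g_2(u(\pi_2))\big).
\end{align*}

\begin{lemma}\label{lem-test}
If $s\notin\Bad$ and $s\models\Test(g)$, then $\bar g(s)<\beta_2(s)/\eps$.
\end{lemma}

\begin{proof}
Let $\tau$ be the clock of $s$. Each formula $\Near(\vp)$ would be contradictory at $s$ if $D(s)$ were zero, so $D(s)>0$. A run from $s$ satisfies $\F^k\Flag_n$ for at most $k$ values of $n$. Hence one of these events has probability at most $\zeta=kD(s)/N$. It follows that $\Near(\vp)$ implies $|\PP_s(\F^k\vp)-r|\leq\zeta$.

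\emph{Step 1: the visited labels.} Call a run from $s$ \emph{complete} if the clocks of $\pi_1,\ldots,\pi_k$ are $\tau+1,\ldots,\tau+k$ in some order. Call it \emph{regular} if, in addition, among these $k$ states the coin $c$ of the $\At_1$-state equals the coin $c'$ of the $\At_2$-state.

Fix a run and choose $I$ uniformly. Let $V$ be the expected number of $j\in\{1,\ldots,k\}$ for which the run satisfies $\F^k(\At_j\wedge c\in I)$. Each of $\pi_1,\ldots,\pi_k$ contributes at most $r$, so $V\leq kr$. On an incomplete run, either some state contributes nothing, or two states have the same clock. Any two coins both lie in $I$ with probability at least $H^{-2}$, so $V\leq kr-H^{-2}$ in either case. Since $\Sync$ gives $\EE_sV\geq kr-k\zeta$, incomplete runs have probability at most $kH^2\zeta$.

Let $V'$ be the probability, over $I$, that the run satisfies $\F^k((\At_1\wedge c\in I)\vee(\At_2\wedge c'\in I))$. Then $V'=r$ on regular runs, and $V'\geq r+H^{-2}$ on complete irregular runs. Since $\EE_sV'\leq r+\zeta$, the latter runs have probability at most $H^2(\zeta+kH^2\zeta)$. Altogether,
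\begin{equation}\label{eq-irregular}
\PP_s(\text{irregular})\leq3kH^4\zeta\leq\eps D(s)/2\leq\tfrac12.
\end{equation}
This holds at every state outside $\Bad$, relative to its own clock.

\emph{Step 2: their order.} Call a run \emph{orderly} if $\pi_1\models\At_1$, $\pi_2\models\At_2$, and $c(\pi_1)=c'(\pi_2)$. Partition the other runs by the shortest prefix $\pi_0\cdots\pi_m$, with $m\in\{1,2\}$, that violates one of these conditions. The prefixes ending in $\Bad$ have total probability at most $\beta_2(s)$.

We claim that, conditioned on any other such prefix, the run is irregular with probability at least $\frac12$. If only the coin condition fails, the run is always irregular. Otherwise $\pi_m$ has the wrong clock. If the run is regular, this clock is $\tau+j$ with $m<j\leq k$, and the clock $\tau+m$ occurs within $k$ steps after $\pi_m$. But $m$ differs from $j+1,\ldots,j+k$ modulo $2k+1$. So the suffix starting at $\pi_m$ is irregular, and this has probability at most $\frac12$ by \eqref{eq-irregular}. The claim follows, and hence
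\[
\PP_s(\text{not orderly})\leq2\,\PP_s(\text{irregular})+\beta_2(s)\leq\eps D(s)+\beta_2(s).
\]

\emph{Step 3: the data.} On an orderly run, $\pi_1$ and $\pi_2$ satisfy $S(g,i)$ for disjoint sets of indices $i$. Since $r+4\eps\leq1$, on \emph{every} run the fraction of $i$ for which $\F^k(S(g,i)\vee\Flag)$ holds is at least
\[
r+\eps g_1(u(\pi_1))+\eps g_2(u(\pi_2))+2\eps\,[\F^k\Flag]-[\text{not orderly}].
\]
By $\Test(g)$, the expectation is at most $r$. Step~2 now gives $\bar g(s)+D(s)\leq\beta_2(s)/\eps$, and $D(s)>0$.
\end{proof}

Put $z(s)=\EE_su(\pi_1)-\frac12\one$, so that $\|z(s)\|\leq\frac12$. For $s\notin\Bad$, Lemma~\ref{lem-test} gives
\begin{align}
z(s)&\geq\theta B_\sigma\textstyle\sum_tP(s,t)z(t)-(\beta_2(s)/\eps)\one&&\text{if $s$ has letter $\sigma\in\Sigma$},\label{eq-letter}\\
z(s)&\geq f-(\beta_2(s)/\eps)\one&&\text{if $s$ has letter $\#$},\label{eq-end}\\
z(s)_1&<\beta(s)/\eps&&\text{if }s\models\Start.\label{eq-start}
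\end{align}

Suppose that the automaton is rejecting. Let $s\notin\Bad$ satisfy $\Start$, and let $\kappa$ be the first time a run from $s$ visits $\#$ or $\Bad$. The expected sum of $\beta_2(\pi_t)$ over the times $t$ before the first visit to $\Bad$ is at most $2\beta(s)$, because that visit is counted at most twice. Iterate \eqref{eq-letter} up to time $\min\{n,\kappa\}$, and apply \eqref{eq-end} when $\kappa\leq n$ and $\pi_\kappa\notin\Bad$. The matrices $B_v$ are stochastic and $(B_vf)_1>\frac18$, so
\begin{equation}\label{eq-final}
z(s)_1\geq\tfrac18\,\EE_s\big(\theta^\kappa\,[\kappa\leq n,\ \pi_\kappa\notin\Bad]\big)-\tfrac12\theta^n\,\PP_s(\kappa>n)-\big(\tfrac12+\tfrac2\eps\big)\beta(s).
\end{equation}

If $\theta=\frac12$, take $s\models\Psi$. Then $\beta(s)=0$, and letting $n\to\infty$ gives $z(s)_1\geq0$. This contradicts \eqref{eq-start}.

If $\theta=1$, then $\kappa$ is almost surely finite, because $s\models\F_{=1}\#$. Thus \eqref{eq-start} and \eqref{eq-final} give
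\[
\tfrac18(1-\beta(s))\leq\big(\tfrac12+\tfrac3\eps\big)\beta(s).
\]
From a state satisfying $\Psi$, the runs avoiding $\Bad$ have positive probability. By \eqref{eq-levy}, almost all of them visit $\Start$ infinitely often and satisfy $\beta(\pi_n)\to0$. So $s$ can be chosen with $\beta(s)$ arbitrarily small, a contradiction. \qed

\subsection{A Proof of Theorem~\ref{thm-bounded}(B)}\label{sec-bounded-model}

Let $v=\sigma_0\cdots\sigma_{n-1}$ satisfy $(B_vf)_1<0$, and put $\sigma_n=\#$. Define
\[
\delta=\frac{-\theta^n(B_vf)_1}{1+\sum_{t=0}^n\theta^t}>0,\qquad z_n=f+\delta\one,\qquad z_t=\theta B_{\sigma_t}z_{t+1}+\delta\one\quad(t<n).
\]
Then $(z_0)_1=-\delta$ and $\|z_t\|\leq\frac12$ for all $t$.

A state of the model consists of a position $t\in\Z_{n+1}$ and a label with letter $\sigma_t$, in which $\Start$ holds iff $t=0$. A transition from position $t$ increments the position and the clock, and copies $c$ into $c'$. It independently draws a new vector $u$ with mean $z_t+\frac12\one$, a uniform coin $c$, and a flag that takes each non-zero value with probability $\gamma/N$. Here $\gamma\in(0,1)$ is chosen below.

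For every argument $\vp$ of $\Near$ in $\Sync$, the event $\F^k\vp$ has probability $r$ and is independent of the flags. Hence $\Sync$ holds everywhere. For every required $\Test(g)$ we have $\bar g=-\delta$, so $\F^k(S(g,i)\vee\Flag)$ has probability
\[
1-(1-r+\eps\delta)(1-\gamma)^k.
\]
Choose $\gamma$ to make this equal to $r$ if ${\bowtie}$ is $=$, and smaller than $r$ otherwise. Then every state satisfies $\Inv$, $\F_{=1}\Start$, and $\F_{=1}\#$. The states at position $0$ satisfy $\Psi$. \qed

\subsection{A Proof of Theorem~\ref{thm-degrees}(a)}

The fragment expresses some quantitative $\F^k_{\bowtie r}$ with $2\leq k\leq\infty$. Hence it expresses one of $\F^k_{\geq r}$, $\F^k_{\leq r}$, $\F^k_{=r}$. Call this operator $C$. Take the system of Lemma~\ref{lem-systems}(b). By Lemma~\ref{lem-upper}, it suffices to construct a formula that is satisfiable iff a witness exists. Invariants are imposed by $\G_{=1}$.

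\emph{The case $k<\infty$.} Use the labels of Section~\ref{sec-psi} without $\#$, $\Start$, and flags, choosing $H$ for the functions below. With $\X_{=1}$, require that every transition increments the clock and copies $c$ into $c'$. Then the average of $\PP_s(\F^kS(g,i))$ over $i$ is exactly $r+\eps\bar g(s)$. Applying $C$ to all $S(g,i)$ and $S(-g,i)$ thus forces $\bar g(s)=0$. Do this at all states with letter $\sigma$, for
\[
g_1(u)=(a_\sigma)_j+\tfrac12-u_j,\qquad g_2(u)=(A_\sigma(u-\tfrac12\one))_j\qquad(1\leq j\leq d),
\]
and at the initial state for $g=(u_1-\frac12,0)$. Also require $\F_{>0}R$ everywhere. In a model restricted to its reachable states, Lemma~\ref{lem-average}(b) applies with $Q=P$ and $z(s)=\EE_su(\pi_1)-\frac12\one$. It gives a witness. Conversely, a witness $w$ gives a model as in Section~\ref{sec-bounded-model}, with positions $t\in\mathbb N$ and $z_t=x(w^t)$. In this model every test has probability exactly $r$.

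\emph{The case $k=\infty$.} Use the labels of Section~\ref{sec-tests}, and require $\Stop$ and $\F_{=1}\Exit$ everywhere. As in Section~\ref{sec-positive}, applying $C$ to all $T(\pm\eps g,i)$ forces $\EE_sg=0$. At every state with label $(p,\sigma)$, do this for all $g_{p,\sigma,j}$ and for $g(p',u)=[p'=p]-1/(1+r)$. At these states, also require that every successor is in $\Ctl_{1-p}$ or is an exit of phase $p$, and that a control state with a letter of $R$ is reachable. At the initial state, require $\Ctl_0$ and force $\EE h_{0,1}=0$.

In a model, the outcome from a control state has the phase of that state with probability $1/(1+r)$. If $m$ is the probability of moving to a control state, the opposite phase therefore has probability $m/(1+r)=r/(1+r)$. So $m=r$, and Lemma~\ref{lem-sound} applies with $\Bad=\emptyset$. The matrix $Q$ in its proof is $P/r$ restricted to control states. Lemma~\ref{lem-average}(b) gives a witness. Conversely, $M(w,0)$ is a model for every witness $w$. \qed

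\section{Deciding the Local Fragments}\label{sec-local}

\begin{theorem}\label{thm-local}
General and finite satisfiability are decidable for formulae whose quantitative operators have horizon at most $1$.
\end{theorem}

\subsection{Constructing the Schemes}

Operators of horizon at most $1$, and qualitative operators of finite horizon, can be rewritten using $\X$ and Boolean connectives. So we may assume that the input $\vp_0$ uses only $\U_{>0}$, $\U_{=1}$, and $\X_{\rhd q}$, where ${\rhd}\in\{\geq,>\}$.

A \emph{type} is a set $\alpha$ of subformulae of $\vp_0$ that respects the Boolean connectives and satisfies the following for each until-subformula $\chi$ with arguments $\vp,\psi$: if $\psi\in\alpha$, then $\chi\in\alpha$; if $\vp,\psi\notin\alpha$, then $\chi\notin\alpha$. In the remaining case, where $\vp\in\alpha$ and $\psi\notin\alpha$, we say that $\chi$ is \emph{open} in $\alpha$. The type of a state is the set of subformulae it satisfies.

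For a distribution $\mu$ on types, let $\mu(\vp)$ be the mass of the types containing $\vp$. Let $D_\alpha$ be the set of all $\mu$ such that
\begin{itemize}
\item a subformula $\X_{\rhd q}\vp$ belongs to $\alpha$ iff $\mu(\vp)\rhd q$;
\item an until-subformula $\chi$ open in $\alpha$ belongs to $\alpha$ iff $\mu(\chi)$ satisfies the constraint of $\chi$.
\end{itemize}
At any state of type $\alpha$, the distribution of the next type lies in $D_\alpha$. The set $D_\alpha$ is defined by finitely many rational linear inequalities. Making all of them non-strict gives a polytope $\overline D_\alpha$. Note that $t\mu+(1-t)\nu\in D_\alpha$ whenever $\mu\in D_\alpha$, $\nu\in\overline D_\alpha$, and $0<t\leq1$.

A \emph{scheme} is a directed graph on a set $W$ of types in which the successors of each $\alpha$ form the support of some $\mu_\alpha\in D_\alpha$. A non-empty set $Z\subseteq W$ is a \emph{trap} if
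\begin{itemize}
\item there are $\nu^Z_\alpha\in\overline D_\alpha$, for $\alpha\in Z$, supported on successors of $\alpha$ in $Z$, whose supports make $Z$ strongly connected; and
\item whenever some type of $Z$ contains $\vp\U_{=1}\psi$, some type of $Z$ contains $\psi$.
\end{itemize}
A \emph{$\chi$-path} is a finite path of the scheme such that $\chi$ is open in all its types except possibly the last. A scheme is \emph{correct} if the following hold for all $\alpha\in W$ and all until-subformulae $\chi$ with arguments $\vp,\psi$.
\begin{itemize}
\item[(C1)] If $\chi\in\alpha$, some $\chi$-path leads from $\alpha$ to a type containing $\psi$.
\item[(C2)] If $\chi\equiv\vp\U_{=1}\psi$ and $\chi\notin\alpha$, some $\chi$-path leads from $\alpha$ either to a type containing neither $\vp$ nor $\psi$, or into a trap in all of whose types $\chi$ is open.
\end{itemize}

\subsection{A Proof of Theorem~\ref{thm-local}}

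\emph{General satisfiability.} We show that $\vp_0$ is satisfiable iff it belongs to a type of some correct scheme. This condition is decidable: there are finitely many graphs to inspect, and the existence of a distribution with a prescribed support is a question of linear arithmetic.

Given a model, take the types of its states, with the edges induced by its transitions. Averaging the distributions of finitely many states of type $\alpha$ gives $\mu_\alpha$. Condition (C1) is immediate. For (C2), take a state of type $\alpha$. If the first alternative fails, then with positive probability $\chi$ stays open forever. So it suffices to show that the set $Z$ of types visited infinitely often is almost surely a trap.

At each state of type $\alpha$, write the distribution of the next type as a convex combination of vertices of $\overline D_\alpha$. Generate a transition by drawing a vertex $\nu$, then a type from $\nu$, and then a successor conditioned on that type. This preserves the distribution of runs. There are finitely many pairs $(\alpha,\nu)$, so eventually only pairs occurring infinitely often are used. Almost surely, each such pair is followed infinitely often by every type in the support of $\nu$. Let $\nu^Z_\alpha$ be the average of the vertices used infinitely often at $\alpha$. These distributions satisfy the first trap condition. The second holds because, almost surely, every visit to $\vp\U_{=1}\psi$ is accompanied or followed by a visit to $\psi$.

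Conversely, take a correct scheme. Build a chain with states $\alpha\in W$ and $(\alpha,Z,n)$, where $Z$ is a trap containing $\alpha$ and $n\geq1$. These states are assigned the type $\alpha$ and its atomic propositions.
\begin{itemize}
\item From $\alpha$, draw $\alpha'$ from $\mu_\alpha$. Move uniformly to one of the states $\alpha'$ and $(\alpha',Z,1)$, where $Z$ ranges over the traps containing $\alpha'$.
\item From $(\alpha,Z,n)$, with probability $2^{-n}$ draw $\alpha'$ from $\mu_\alpha$ and move to $\alpha'$. Otherwise, draw $\alpha'$ from $\nu^Z_\alpha$ and move to $(\alpha',Z,n+1)$.
\end{itemize}
At every state assigned $\alpha$, the distribution of the next type lies in $D_\alpha$, and every path of the scheme from $\alpha$ can be followed. We prove by induction on subformulae that the assigned types are the true ones. Only an until-subformula $\chi$ with arguments $\vp,\psi$ needs attention.

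Let $\chi\equiv\vp\U_{>0}\psi$. If $\chi\in\alpha$, apply (C1). If $\chi\notin\alpha$, the definition of $D_\alpha$ keeps $\chi$ absent along any run until a type containing neither $\vp$ nor $\psi$ is reached. So no run satisfies $\vp\U\psi$.

Let $\chi\equiv\vp\U_{=1}\psi$. If $\chi\in\alpha$, then $\chi$ stays present and open until $\psi$ is reached. From all states whose type contains $\chi$, the probability of reaching $\psi$ has a common positive lower bound. For the states in $W$, this follows from (C1). For the others, it follows from the two trap conditions, since each step inside $Z$ has at least half of its $\nu^Z$-probability. By \eqref{eq-levy}, $\psi$ is reached almost surely.

If $\chi\notin\alpha$, follow the path given by (C2). In the first alternative, this path refutes $\vp\U\psi$. In the second, at most two further steps through types of $Z$ lead to a state $(\alpha',Z,1)$. From there, $\chi$ stays open forever with probability at least $\prod_{n\geq1}(1-2^{-n})>0$.

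\medskip\noindent\emph{Finite satisfiability.} For a subformula $\vp$, obtain $\hat\vp$ by treating all $\X$-subformulae as fresh atomic propositions. For a type $\alpha$, let $\hat\alpha$ say that $\hat\vp$ holds exactly for the subformulae $\vp\in\alpha$. Every state satisfies exactly one $\hat\alpha$. Consider the qualitative formula
\[
\hat\vp_0\wedge\G_{=1}\bigwedge_\alpha\Big(\hat\alpha\Rightarrow\bigvee_V\Big(\X_{=1}\bigvee_{\gamma\in V}\hat\gamma\ \wedge\bigwedge_{\gamma\in V}\X_{>0}\hat\gamma\Big)\Big),
\]
where $V$ ranges over the supports of distributions in $D_\alpha$. A finite model of $\vp_0$ becomes a model of this formula when the fresh propositions get their intended meaning.

Conversely, take the reachable part of a finite model of this formula. At each state satisfying $\hat\alpha$, change the positive transition probabilities, keeping them positive, so that the distribution of the next type lies in $D_\alpha$. In a finite chain, qualitative formulae depend only on the labeled graph, so their truth values are unchanged. By induction, each $\vp$ now agrees with $\hat\vp$, and we have a finite model of $\vp_0$. Finite satisfiability of qualitative PCTL is decidable \cite{BFKK}. \qed

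\subsection{A Proof of Theorem~\ref{thm-main}}

If $\Op$ is local, apply Theorem~\ref{thm-local}. If $\Op$ is bounded, then satisfiability is decidable and every satisfiable formula has a finite model \cite{ChKa}.

Suppose that $\Op$ is neither, and recall that $\U^k$ expresses $\F^k$. If some quantitative operator of $\Op$ has infinite horizon, apply Theorem~\ref{thm-unbounded}. Otherwise, $\Op$ has a quantitative operator of finite horizon $k\geq2$ and a qualitative operator of infinite horizon, so Theorem~\ref{thm-bounded} applies. Either theorem proves $\Sigma^0_1$-hardness of both satisfiability problems. Lemma~\ref{lem-upper} gives the upper bounds. \qed

\section{An Undecidable Fragment with the Finite Model Property}\label{sec-fmp}

We now prove Theorem~\ref{thm-degrees}(b). Let $\vp_0\in\text{PCTL}(\{\F_{\geq r}\})$ have a model. We first make all comparisons strict, and then truncate the model.

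\subsection{Constructing a Model without Ties}

Choose $n$ states representing all types occurring in the model, and unfold the model from each of them into a separate tree. Below, $\psi$ ranges over the formulae for which $\F_{\geq r}\psi$ is a subformula of $\vp_0$. Put $p_\psi(u)=\PP_u(\F\psi)$.

The \emph{margin} $m(u)>0$ of a node $u$ is the minimum of $r$, $1-r$, and all positive numbers $r-p_\psi(v)$, where $v$ is $u$ or an ancestor of $u$. Call $u$ \emph{ripe} if there is a non-empty set $Z$ of types of the model such that each $\psi$ satisfies one of the following:
\begin{itemize}
\item[(a)] some type of $Z$ contains $\psi$, all types of $Z$ contain $\F_{\geq r}\psi$, and $p_\psi(u)>1-m(u)$;
\item[(b)] no type of $Z$ contains $\psi$ or $\F_{\geq r}\psi$, and $p_\psi(u)<m(u)/(2n)$.
\end{itemize}
By \eqref{eq-levy}, along almost every run each $p_\psi$ tends to $0$ or $1$, so the margins have a positive infimum. Again by \eqref{eq-levy}, almost every run then reaches a ripe node, with $Z$ the set of types it visits infinitely often.

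Cut the trees below the first ripe node on each branch. From such a node $u$, move deterministically through fresh states, one for each type of its set $Z$. From the last of them, move to each of the $n$ roots with probability $m(u)/(2n)$. With the remaining probability, enter a fresh deterministic cycle through the types of $Z$. Old nodes keep their types, and new states carry the propositions of their assigned types. Call this chain $M'$. Almost every run of $M'$ enters one of the cycles, and so visits only finitely many states.

Let $p'_\psi(v)$ be the probability in $M'$ of reaching a state whose assigned type contains $\psi$. We claim that
\begin{equation}\label{eq-noties}
p'_\psi(v)>r\ \text{ if the type of $v$ contains $\F_{\geq r}\psi$,}\qquad p'_\psi(v)<r\ \text{ otherwise.}
\end{equation}
This is clear if no type of the model contains $\psi$. So suppose that some root has a type containing $\psi$.

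At a new state attached to $u$, we have $p'_\psi\geq1-m(u)/2>r$ in case (a), and $p'_\psi\leq m(u)/2<r$ in case (b). At the cut node $u$ itself, $p'_\psi(u)=1$ in case (a), and $m(u)/(2n)\leq p'_\psi(u)\leq m(u)/2$ in case (b). Hence
\[
0\leq p'_\psi(u)-p_\psi(u)<m(u),
\]
and the difference is positive whenever $p_\psi(u)<1$.

From a retained node $v$, a run almost surely reaches a cut node $u$. The number $p'_\psi(v)-p_\psi(v)$ is the expectation of the above difference at the first such $u$, multiplied by the indicator that $\psi$ was not seen before $u$. It is therefore non-negative, and positive if $p_\psi(v)<1$. If $p_\psi(v)<r$, it is smaller than $r-p_\psi(v)$ by the definition of the margin. This proves \eqref{eq-noties}. By induction on subformulae, the assigned types are the true types in $M'$.

\subsection{A Proof of Theorem~\ref{thm-degrees}(b)}

Enumerate the states of $M'$. Let $M_j$ keep the first $j$ states and redirect all transitions leaving them to one fresh absorbing state. We claim that, for every state $s$ and every subformula, the truth values at $s$ in $M_j$ and $M'$ agree for all large $j$.

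We use induction, where only the case $\F_{\geq r}\psi$ is non-trivial. Couple the runs of $M_j$ and $M'$ until they leave the first $j$ states. Consider a run of $M'$ that visits finitely many states. For all large $j$ it is also a run of $M_j$, with the same truth values of $\psi$. Almost all runs are of this kind. By dominated convergence, the probability of $\F\psi$ at $s$ in $M_j$ tends to $p'_\psi(s)$. This limit differs from $r$ by \eqref{eq-noties}, which proves the claim.

Hence some $M_j$ is a finite model of $\vp_0$. The $\Sigma^0_1$-completeness follows from Theorem~\ref{thm-main}. \qed

\section{Conclusions}

Among the fragments of PCTL defined by a choice of operators, the bounded fragment and the local fragment are the only maximal ones with decidable satisfiability. This holds for both general and finite models. In every fragment contained in neither, finite validity is $\Pi^0_1$-complete, so the finitely valid formulae have no sound and complete effective proof system.

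The classification of decidability is complete, as is the classification of degrees for finite satisfiability. For general satisfiability, both $\Sigma^0_1$-completeness and $\Sigma^1_1$-completeness occur. We have not determined its exact degree for every undecidable fragment; PCTL$(\{\F_{>r}\})$ is one remaining case.

\begin{thebibliography}{99}
\bibitem{dA} L.~de Alfaro. \emph{Formal Verification of Probabilistic Systems}. PhD thesis, Stanford University, 1997.
\bibitem{BFKK} T.~Br\'azdil, V.~Forejt, J.~K\v{r}et\'insk\'y, and A.~Ku\v{c}era. The satisfiability problem for probabilistic CTL. In \emph{LICS 2008}, 391--402.
\bibitem{ChKa} S.~Chakraborty and J.-P.~Katoen. On the satisfiability of some simple probabilistic logics. In \emph{LICS 2016}, 56--65.
\bibitem{CK21} M.~Chodil and A.~Ku\v{c}era. The satisfiability problem for a quantitative fragment of PCTL. \emph{J. Comput. System Sci.} 139 (2024), 103478. Fragment names follow arXiv:2107.03794.
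\bibitem{CK24} M.~Chodil and A.~Ku\v{c}era. The general and finite satisfiability problems for PCTL are undecidable. arXiv:2404.10648, 2024.
\bibitem{CKfin} M.~Chodil and A.~Ku\v{c}era. The finite satisfiability problem for PCTL is undecidable. \emph{J. ACM}, 2026. Conference version in \emph{LICS 2024}.
\bibitem{CK25} M.~Chodil and A.~Ku\v{c}era. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. In \emph{ICALP 2025}, LIPIcs 334, article 151. arXiv:2504.19207.
\bibitem{CL} A.~Condon and R.~J.~Lipton. On the complexity of space bounded interactive proofs. In \emph{FOCS 1989}, 462--467.
\bibitem{HJ} H.~Hansson and B.~Jonsson. A logic for reasoning about time and reliability. \emph{Formal Aspects of Computing} 6 (1994), 512--535.
\bibitem{Harel} D.~Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. \emph{J. ACM} 33(1), 1986.
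\bibitem{KR} J.~K\v{r}et\'insk\'y and A.~Rotar. The satisfiability problem for unbounded fragments of probabilistic CTL. In \emph{CONCUR 2018}, LIPIcs 118, article 32.
\bibitem{Rote} G.~Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.
\end{thebibliography}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-upper}]
The existence of a model with a given number of states is expressible in the first-order theory of the reals; see, e.g., \cite{CK21}. This gives the $\Sigma^0_1$ bound.

A countable chain, including its real transition probabilities and a proposed truth value for each subformula at each state, can be coded by one function $\mathbb N\to\mathbb N$. Given the proposed values of its arguments, the probability of a path formula is a countable sum of finite products of transition probabilities. Correctness of the code is thus an arithmetical property. This gives the $\Sigma^1_1$ bound.
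\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-systems}]
(a) For $\sigma\in\Sigma$, put $A_\sigma=\frac r2B_\sigma$ and $a_\sigma=0$. Add a letter $\#$, with $A_\#$ equal to $\frac r2$ times the identity and $a_\#=\eta f$. Then
\[
x(w)_1=\eta\sum_{t:\,\sigma_t=\#}(r/2)^t\,(B_{v_t}f)_1,
\]
where $v_t$ is $\sigma_0\cdots\sigma_{t-1}$ with all letters $\#$ deleted. For a rejecting automaton, every term is positive. For an accepting one, take $w=v\#\#\cdots$ with $(B_vf)_1<0$.

(b) We first apply a standard translation to integer counters. A configuration is a vector $n=(n_0,n_1,n_2,n_3)\in\Z^4$, initially zero. Here $n_0$ is the control location, with the first instruction at location $0$; $n_1,n_2$ are the counters; and $n_3$ is auxiliary. A \emph{transition} $\sigma$ checks some guards of the form $n_i=c$, always including one on $n_0$, and then adds a fixed vector $\Delta_\sigma$.

Increments and successful zero tests already have this form. Replace the decrement of a positive counter $n_j$ by the following program on fresh locations:
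\begin{enumerate}
\item Subtract $1$ from $n_j$.
\item Any number of times, subtract $1$ from $n_j$ and add $1$ to $n_3$. Then check $n_j=0$.
\item Any number of times, add $1$ to $n_j$ and subtract $1$ from $n_3$. Then check $n_3=0$.
\end{enumerate}
Started with $n_3=0$, this program can finish iff $n_j\geq1$, and its effect is then to decrement $n_j$. Let the letters be the transitions, and let $R$ consist of those leaving location $0$. A word with infinitely many letters of $R$ cannot stay in an auxiliary loop. So the machine has a recurrent computation iff some such word, executed from the zero vector, passes all its guards.

Let $q_\sigma(n)$ be the sum of $(n_i-c)^2$ over the guards of $\sigma$. For a rational $\theta\in(0,1)$, define
\[
q_w(n)=\sum_{t\geq0}\theta^t\,q_{\sigma_t}(n+\Delta_{\sigma_0}+\cdots+\Delta_{\sigma_{t-1}}).
\]
This is a polynomial in $n$ of degree at most two, with coefficients bounded uniformly in $w$. We have $q_w(0)\geq0$, with equality iff $w$ passes all its guards. Moreover,
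\[
q_{\sigma w}(n)=q_\sigma(n)+\theta\,q_w(n+\Delta_\sigma).
\]
Let $\xi(w)$ be the vector listing first $q_w(0)$, then $-\sum_t\theta^t[\sigma_t\in R]$, and then the remaining coefficients of $q_w$. It follows that $\xi(\sigma w)=c_\sigma+\theta C_\sigma\xi(w)$, for computable integer vectors $c_\sigma$ and integer matrices $C_\sigma$ that do not depend on $\theta$.

Write $C_\sigma=C^+_\sigma-C^-_\sigma$ with both parts non-negative, and put
\[
A_\sigma=\theta\begin{pmatrix}C^+_\sigma&C^-_\sigma\\C^-_\sigma&C^+_\sigma\end{pmatrix},\qquad
a_\sigma=\gamma\begin{pmatrix}c_\sigma\\-c_\sigma\end{pmatrix}.
\]
For sufficiently small positive rationals $\theta$ and $\gamma$, this is a system. The bounded function $\gamma\,(\xi,-\xi)$ satisfies the recurrence of $x$, and therefore equals $x$. All stated properties follow.
\end{proof}

\end{document}
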